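# Universal secure network coding at full rate with short packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silva and Kschischang showed that a fixed outer code can carry $n-\mu$ secret packets over every feasible linear network code with $\mu$ tapped links, provided the packet length is $m\ge n$. For perfect secrecy at this rate, that length is necessary. We show that nonlinear codes achieve exactly the same rate, with zero decoding error and leakage $\delta$ about a uniform message, using packets of length $O(\ell+\sqrt{n\ell/(n-\mu)})$, where $\ell=O(1+\log_q(n/\delta))$. For $\mu<n/2$ the required length is independent of $n$, and we determine the optimal leakage asymptotically, including the constant. We also find the exact perfect-secrecy capacity of arbitrary schemes for every packet length, and bound the rate–leakage tradeoff from both sides.

## 1. Model and previous results

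Fix a prime power $q$ of characteristic $p$, and integers $1\le\mu<n$ and $m\ge1$. Put
$$k=n-\mu,\qquad Q=q^m.$$
The source sends a matrix $X\in\mathbb F_q^{n\times m}\cong\mathbb F_Q^n$, whose rows are the packets. Every receiver recovers $X$. The wiretapper sees $BX$ for some $B\in\mathbb F_q^{\mu\times n}$.

A *scheme* with $M$ messages assigns to each message a distribution for $X$. These distributions have pairwise disjoint supports, so decoding has zero error. No linearity is assumed. With a uniform message $S$, the *leakage* of the scheme is
$$\max_{B\in\mathbb F_q^{\mu\times n}} I(S;BX),$$
measured in nats. It suffices to consider $B$ of rank $\mu$. The scheme has *full rate* if $M=Q^k$.

The best previous results that I know of are these.

* **Full rate.** Full rate with zero leakage is achievable for $m\ge n$. This is the main theorem of [1]. It is impossible for $m<n$ [2]. For $m\ge n$, the paper [2] also finds the optimal rate in the presence of errors and erasures.
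* **Short packets, linear schemes.** Martínez-Peñas and Matsumoto [3] showed that on noiseless networks the best zero-leakage $\mathbb F_q$-linear coset scheme carries $\max(m,n)\,(\min(m,n)-\mu)^+$ symbols.
* **Small leakage below full rate.** Cheraghchi, Didier and Shokrollahi [4] approach full rate asymptotically, with no restriction on packet length; see also [7]. Matsumoto [5] bounds $I(S;BX)$ by $M/Q^k$ for each fixed $B$, on average over a shared hash function. Matsumoto and Hayashi [6] obtain a single code for all $B$, at the cost of a union bound over the wiretap subspaces.

None of these gives small leakage at full rate when $m<n$. No $\mathbb F_q$-linear coset scheme can do so, because its leakage is an integer multiple of $\ln q$ and is nonzero by [2].

## 2. New results

The main result weakens the hypothesis $m\ge n$ while keeping full rate, universality and zero decoding error.

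**Theorem 1.** Let $c$ divide $m$, and suppose $n\le m(ck+1)$. There is an explicit full-rate scheme with leakage at most
$$8ck^3\,q^{-m/c}\ln Q.$$
Encoding and decoding take $\operatorname{poly}(n,m)$ operations in $\mathbb F_q$ on average.

**Theorem 2.**

(a) If $K$ is an integer with $n/2<K\le k$, then for every $m\ge1$ there is an explicit scheme with $Q^K$ messages and leakage at most $Q^{K-k}\ln Q/(Q-1)$.

(b) If $m\le k$, every full-rate scheme has leakage at least $(1-q^{m-k-1})\ln Q/Q$.

In particular, for $\mu<n/2$ and $m\le k$, the least possible leakage $\delta^*$ at full rate satisfies
$$(1-q^{m-k-1})\frac{\ln Q}{Q}\ \le\ \delta^*\ \le\ \frac{\ln Q}{Q-1}.$$
For example, 16-byte packets give full rate with leakage below $2^{-120}$ bits, for every $n$ and every $\mu<n/2$.

**Corollary.** Let $0<\delta<1$ and $\ell=\lceil\log_q(8n^5/\delta)\rceil+1$. The least packet length $m^*$ that allows full rate with leakage at most $\delta$ satisfies
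$$\min\Big\{k+1,\ \log_q\frac1{3\delta}\Big\}\ \le\ m^*\ \le\ \ell+\sqrt{n\ell/k}.$$
Hence $m^*=\Theta(1+\log_q(1/\delta))$ when $k=\Omega(n)$ and $q^{-k}\le\delta\le1/n$.

The next theorem settles perfect secrecy. Call a scheme *$\tau$-separated* if $\operatorname{rank}(x-x')>\tau$ whenever $x$ and $x'$ encode different messages. Every scheme is $0$-separated. With $\tau=2t+\rho$, this is the rank-distance condition for correcting $t$ injected packets and rank deficiency $\rho$; compare [2, Section IV].

**Theorem 3.** For all $m\ge 1$ and $\tau\ge0$, the largest number of messages in a $\tau$-separated scheme with zero leakage is exactly
$$q^{\max(m,n)\,(\min(m,n)-\mu-\tau)^+}.$$

The case $m\ge n$, $\tau=0$ is the main theorem of [1]. The new content is the converse for arbitrary schemes when $m<n$. In particular, the linear codes of [3] are optimal among all schemes.

Finally, let $M^*(\delta)$ be the largest number of messages with leakage at most $\delta$.

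**Theorem 4.** Let $m<n$ and $M_0=q^{n(m-\mu)^+}$.

(a) For every power $M\le Q^k$ of $p$, there is an explicit scheme with $M$ messages and leakage at most $4M/Q^k$. There is another with $I(S;BX)\le4(n/\mu)^2M/Q^k$ for all $B$ and *all* message distributions.

(b) Let $0<\delta\le\frac12$ and $r=\min\{m,\mu,\lceil\log_q(1/\delta)/(k+1)\rceil\}$. Then
$$\max\{M_0,\ \delta Q^k/(4p)\}\ \le\ M^*(\delta)\ \le\ 12\max\{M_0,\ \delta Q^{k+r}\}.$$

(c) If $m\le\mu$ and $4\le M\le Q^k$, every scheme with $M$ messages and uniformly distributed $X$ has leakage at least $\frac1{192}\frac{M}{Q^k}\frac{\ln Q}{Q}$.

For $m\le\mu$, part (c) matches Theorem 2(a) up to an absolute constant, within the class of schemes with uniform $X$.

**Standard tools.** We use Fano's and Pinsker's inequalities and the following facts. For the first and third, see [8].

* *Moore determinant.* If $h_1,\dots,h_j$ are independent over $\mathbb F_q$, then $\det(h_l^{q^i})_{0\le i<j,\,1\le l\le j}\ne0$.
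* *Schwartz–Zippel.* A nonzero polynomial of degree $d$ vanishes on at most a fraction $d/|E|$ of the points with coordinates in a finite subset $E$ of the field.
* *Weil bounds.* Let $\chi$ be a nontrivial additive character of $\mathbb F_N$. Then $|\sum_x\chi(f(x))|\le(\deg f-1)\sqrt N$ if $p\nmid\deg f$. Also $|\sum_{x\ne0}\chi(\alpha x^{-1}+\beta x)|\le2\sqrt N$ if $\alpha\beta\ne0$.

Throughout, $\psi$ is a nontrivial additive character of $\mathbb F_q$, and $\langle A,X\rangle=\operatorname{tr}(A^{\mathsf T}X)$.

## 3. Proof of Theorem 1

In [1], all messages use cosets of one linear code. Here each message $s$ selects its own linear code $\ker\Lambda(s)$. For each wiretap matrix, almost all these codes are secure. The matrices $\Lambda(s)$ thus form a rank-preserving family in the sense of Gabizon and Raz [9], with the message as the seed. We make $\Lambda(s)$ affine in $s$, so that the receiver can solve for $s$.

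### The matrices

Let $L=\mathbb F_Q$, and let $E\subseteq L$ be the subfield of size $q^{m/c}$. Fix an $E$-basis $\omega_1,\dots,\omega_c$ of $L$. Put $d=ck$, and let $F$ be the extension of $L$ of degree $d+1$.

Let $g$ generate a normal basis of $F$ over $\mathbb F_q$, and write $g_i=g^{q^i}$. Since $n\le m(d+1)$, the elements $g_0,\dots,g_{n-1}$ are independent over $\mathbb F_q$.

Moreover, $g_0,\dots,g_d$ is an $L$-basis of $F$. To see this, let $j$ be least with $g_j\in V=\operatorname{span}_L(g_0,\dots,g_{j-1})$. Then $V$ is closed under $y\mapsto y^q$, so it contains every $g_i$. Hence $V=F$ and $j=d+1$.

Choose a basis of $\operatorname{Hom}_L(F,L)$ consisting of $\lambda_0$ and $\lambda_{ab}$, for $0\le a<k$ and $1\le b\le c$, such that
$$\lambda_0(g_i)=\mathbf 1[i=k],\qquad \lambda_{ab}(g_i)=\omega_b\,\mathbf 1[i=a]\qquad(0\le i\le k).\tag{1}$$
Such a basis exists. Condition (1) prescribes $k+1$ columns of the square matrix of values on $g_0,\dots,g_d$. These columns are nonzero and have disjoint supports, so they extend to an invertible matrix.

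The message set is $E^d$, which has $Q^k$ elements. For $s=(s_{ab})\in E^d$, define the $k\times n$ matrix $\Lambda(s)$ over $L$ by
$$\Lambda(s)_{ij}=\lambda_0(g_{i+j})+\sum_{a,b}s_{ab}\lambda_{ab}(g_{i+j}),\qquad 0\le i<k,\quad 0\le j<n.$$

**Lemma 5.** For every $T\in\mathbb F_q^{n\times k}$ of rank $k$, the polynomial $\det(\Lambda(s)T)$ is nonzero and has degree at most $k$.

*Proof.* Multiply the $\lambda_0$ term by a new variable $s_0$. The determinant becomes a form of degree $k$. Substitute for $(s_0,(s_{ab}))$ the basis of $F$ dual to $(\lambda_0,(\lambda_{ab}))$. Entry $(i,j)$ of $\Lambda$ then becomes $g_{i+j}=g_j^{q^i}$.

So $\Lambda T$ becomes the Moore matrix of the elements $h_l=\sum_jT_{jl}g_j$, which are independent over $\mathbb F_q$. The form is therefore nonzero. A nonzero form remains a nonzero polynomial when $s_0$ is set to $1$. ∎

### Encoding and decoding

Let $J=\{1,\dots,k\}\subset\{0,\dots,n-1\}$, and let $\Delta(s)$ be the determinant of the columns $J$ of $\Lambda(s)$. By (1), $\Lambda(0)_{ij}$ is $0$ for $i+j<k$ and $1$ for $i+j=k$. Writing $e_0=(1,0,\dots,0)^{\mathsf T}$, we get
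$$\Delta(0)=\pm1,\qquad \Lambda(0)e_0=0.$$
If $\Delta(s)\ne0$ and $r\in L^\mu$, let $x(s,r)$ be the unique vector in $\ker\Lambda(s)$ whose coordinates outside $J$ equal $r$.

For $x\in L^n$, let $A(x)$ be the $d\times d$ matrix of the $E$-linear map
$$E^d\to L^k\cong E^d,\qquad s\mapsto(\Lambda(s)-\Lambda(0))x,$$
where $L$ is expanded in the basis $(\omega_b)$. The entries of $A(x)$ are $E$-linear in $x$. By (1), $A(e_0)$ is the identity.

Call $(s,r)$ *good* if $\Delta(s)\ne0$ and $\det A(x(s,r))\ne0$. A good pair is recovered from $x=x(s,r)$ by reading off $r$ and solving the nonsingular system $\Lambda(s)x=0$ for $s$.

**Lemma 6.** The fraction of pairs that are not good is at most $(k+d(k+1))/|E|$.

*Proof.* By Cramer's rule, $\tilde x(s,r)=\Delta(s)x(s,r)$ extends to a polynomial map of degree at most $k+1$ in the $E$-coordinates of $(s,r)$. Expanding its coefficients in the basis $(\omega_b)$ shows that $\det A(\tilde x(s,r))$ is a polynomial over $E$ of degree at most $d(k+1)$. This polynomial is nonzero, because $\tilde x=\pm e_0$ at $s=0$, $r=(1,0,\dots,0)$.

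Multiplying $x$ by a nonzero element of $L$ does not change the rank of $A(x)$. So a pair is good whenever both $\Delta$ and $\det A(\tilde x)$ are nonzero at it. Apply Schwartz–Zippel to these two polynomials. ∎

Identify the set of pairs $E^d\times L^\mu$ with $L^n$. Then $(s,r)\mapsto x(s,r)$, restricted to good pairs, is a partial injection of $L^n$ into itself. Its directed graph consists of disjoint cycles and paths, where an isolated point counts as a path. Map the last point of each path to its first point. This extends the partial injection to a permutation $\Pi$ of $L^n$.

The encoder sends $X=\Pi(S,R)$, with $R$ uniform on $L^\mu$ and independent of $S$. The decoder applies $\Pi^{-1}$ and never errs.

Once the fields and matrices are fixed, following an arc in either direction, or detecting that there is none, is linear algebra. Only path endpoints require a longer walk, as in cycle walking [10]. The paths have total length at most $Q^n$, so evaluating $\Pi$ or $\Pi^{-1}$ at a uniform input takes $O(1)$ such steps on average.

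### Leakage

Fix $B$ of rank $\mu$, and let the columns of $T\in\mathbb F_q^{n\times k}$ be a basis of $\ker B$. Since $X$ is uniform, $H(X\mid BX)=k\ln Q=H(S)$. Since $X$ determines $S$, it follows that
$$I(S;BX)=H(X\mid S,BX).$$

Suppose $(S,R)$ is good and $\det(\Lambda(S)T)\ne0$. Then $X$ is the unique solution $x$ of $\Lambda(S)x=0$, $Bx=BX$. By Lemmas 5 and 6, $X$ can therefore be recovered from $(S,BX)$ with error probability at most
$$\frac{2k+d(k+1)}{|E|}\le\varepsilon:=\frac{4ck^2}{|E|}.$$

Given $BX$, there are $Q^k$ candidates for $X$. If $\varepsilon\le\frac12$, Fano's inequality and $\varepsilon\ge e/Q$ give
$$H(X\mid S,BX)\le\varepsilon\ln(e/\varepsilon)+\varepsilon k\ln Q\le2k\varepsilon\ln Q.$$
If $\varepsilon>\frac12$, the last expression exceeds $H(S)$, so it still bounds the leakage. It equals $8ck^3q^{-m/c}\ln Q$. ∎

## 4. Proofs of Theorem 2 and the Corollary

### Theorem 2(a)

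Put $u=n-K<K$, $L=\mathbb F_Q$ and $F=\mathbb F_{Q^K}$. Choose a $u$-dimensional $L$-subspace $V\subset F$ with $1\notin V$. Identify $L^n$ with $V\times F$ as $L$-spaces. For a message $S\in F$ and an independent uniform $R\in V$, send
$$X=\big(R,\ S(1+R)\big).$$
Since $1+R\ne0$, the receiver decodes by one division, and $X$ is uniform.

Given $S=s$, the vector $X$ is uniform on a coset of $C_s=\{(v,sv):v\in V\}$. For $B$ of rank $\mu$, we therefore have
$$I(S;BX)=\mathbb E[\kappa_S]\ln Q,$$
where $\kappa_s$ is the codimension of $BC_s$ in $L^\mu$. Equivalently, $\kappa_s$ is the dimension of the space of row vectors $a\in L^\mu$ for which $aB$ vanishes on $C_s$.

Fix $a\ne0$, and write the nonzero functional $aB$ as $(v,y)\mapsto\alpha(v)+\beta(y)$. If $\beta=0$, it vanishes on no $C_s$. If $\beta\ne0$, the map $s\mapsto\beta(s\,\cdot)$ is a bijection from $F$ to its $L$-dual. The restriction of $\beta(S\,\cdot)$ to $V$ is then uniform, and equals $-\alpha$ with probability $Q^{-u}$.

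The dimension of a space is at most its number of one-dimensional subspaces. Hence
$$\mathbb E[\kappa_S]\le\frac{Q^\mu-1}{Q-1}\,Q^{-u}\le\frac{Q^{K-k}}{Q-1}.\qquad∎$$

### Theorem 2(b)

**Lemma 7.** Let $Z$ be a random variable on a finite set, and let $h$ be a random function independent of $Z$. If $\Pr[h(z)=h(z')]\ge\gamma$ for all $z\ne z'$, then
$$\mathbb E_hH(Z\mid h(Z))\ge\gamma H(Z).$$

*Proof.* We may assume $Z$ is not constant. Let $p_z=\Pr[Z=z]>0$. Let $w_z\in[0,1-p_z]$ be the total probability of the points $z'\ne z$ with $h(z')=h(z)$. By concavity of the logarithm,
$$H(Z\mid h(Z))=\sum_zp_z\ln\frac{p_z+w_z}{p_z}\ \ge\ \sum_zp_z\,\frac{w_z}{1-p_z}\ln\frac1{p_z}.$$
Now use $\mathbb E_hw_z\ge\gamma(1-p_z)$. ∎

Consider any full-rate scheme, with leakage $\delta$. Let $Y$ be the first $\mu-1$ rows of $X$, and let $Z$ be the other $k+1$ rows. For a nonzero row vector $a\in\mathbb F_q^{k+1}$, put
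$$\eta_a=k\ln Q-H(Z\mid Y,aZ)\ge0,$$
and let $\bar\eta$ be the average of these numbers. The wiretapper can observe $(Y,aZ)$, and $(Y,Z)$ determines $S$. So
$$\delta\ge k\ln Q-H(S\mid Y,aZ)=\eta_a+H(Z\mid S,Y,aZ).\tag{2}$$

If $a$ and $a'$ are linearly independent, then $(aZ,a'Z)$ leaves $Q^{k-1}$ candidates for $Z$. Thus
$$H(a'Z\mid Y)\ge H(a'Z\mid Y,aZ)\ge\ln Q-\eta_a.$$
Adding $H(Z\mid Y,a'Z)$ gives $H(Z\mid Y)\ge(k+1)\ln Q-\eta_a-\eta_{a'}$. Average over independent pairs $(a,a')$ and subtract $H(S)=k\ln Q$ to obtain
$$H(Z\mid S,Y)\ge\ln Q-2\bar\eta.\tag{3}$$

The difference of two values of $Z$ has rank at most $m$. A uniform nonzero $a$ annihilates it with probability at least
$$\gamma=\frac{q^{k+1-m}-1}{q^{k+1}-1},\qquad\text{where}\quad\frac{1-q^{m-k-1}}Q\le\gamma\le\frac12.$$
Average (2) over $a$, apply Lemma 7 conditionally on $(S,Y)$, and use (3). This gives
$$\delta\ge\bar\eta+\gamma(\ln Q-2\bar\eta)\ge\gamma\ln Q.\qquad∎$$

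### The Corollary

If $m\le k$, Theorem 2(b) gives $\delta\ge\ln2/(2Q)\ge1/(3Q)$. This is the lower bound.

For the upper bound, take $c=\lceil\sqrt{n/(k\ell)}\rceil$ and $m=c\ell\le\ell+\sqrt{n\ell/k}$. If $m\ge n$, use [1]. Otherwise, Theorem 1 applies because $mck\ge n$. Since $c,k,m\le n$, it gives leakage at most $8n^5q^{-\ell}\ln q\le\delta$. ∎

## 5. Proof of Theorem 3

The characters of $BX$ are the functions $\psi(\langle B^{\mathsf T}C,X\rangle)$ with $C\in\mathbb F_q^{\mu\times m}$. As $B$ and $C$ vary, $B^{\mathsf T}C$ ranges over all matrices of rank at most $\mu$. By Fourier inversion, zero leakage is equivalent to the following condition:

> For every $A$ of rank at most $\mu$, the expectation $\mathbb E[\psi(\langle A,X\rangle)\mid S=s]$ does not depend on $s$.

This condition is invariant under transposing $X$, and so is $\tau$-separation. (The same symmetry underlies Delsarte's designs of bilinear forms [11].) We may therefore assume that $X$ has $a=\min(m,n)$ rows and $b=\max(m,n)$ columns.

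*Converse.* Fix a value of the first $\min(\mu,a)$ rows that has positive probability. By secrecy, every message has an encoding that begins with these rows. Choose one for each message.

If $a\le\mu+\tau$, two such encodings differ in at most $\tau$ rows, so $M=1$. Otherwise, separation forces them to be pairwise distinct on the next $a-\mu-\tau$ rows. Thus $M\le q^{b(a-\mu-\tau)}$.

*Achievability* (as in [2]). Assume $a>\mu+\tau$. Evaluate
$$f(z)=\sum_{0\le i<a-\tau}u_iz^{q^i}$$
at $a$ elements of $\mathbb F_{q^b}$ that are independent over $\mathbb F_q$. Choose $u_0,\dots,u_{\mu-1}\in\mathbb F_{q^b}$ independently and uniformly. The other coefficients are the message.

A nonzero $f$ has kernel of dimension less than $a-\tau$, so its evaluation vector has rank greater than $\tau$. An observation of rank $\mu$ consists of the values of $f$ at $\mu$ independent points. By the Moore determinant, these values are uniform for every message. ∎

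## 6. Proof of Theorem 4

### Part (a)

Both constructions apply standard character-sum estimates. The second masks the message with a small-bias set, an idea used by Dodis and Smith [12].

For a distribution $P$ on a finite abelian group, $\ln z\le z-1$ and Parseval's identity give
$$D(P\,\|\,\text{uniform})\le\sum_{\chi\ne1}|\mathbb E_P\chi|^2.\tag{4}$$

*First scheme.* Put $N=Q^n$, and identify the matrices with $\mathbb F_N$ as $\mathbb F_p$-spaces. Pad $S$ with uniform $\mathbb F_p$-symbols to obtain an element of $\mathbb F_N$. Send its inverse, with $0^{-1}=0$.

The characters of $(S,BX)$ have the form $\chi(\alpha X^{-1}+\beta X)$. Here $\alpha$ and $\beta$ range over subspaces of sizes $M$ and $Q^\mu$. If exactly one of $\alpha,\beta$ is zero, the expectation vanishes. If neither is zero, its modulus is at most $(2\sqrt N+1)/N$.

Put $t=N^{-1/2}$. Since $\min(M,Q^\mu)\le\sqrt N$, inequality (4) gives
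$$I(S;BX)\le(M-1)(Q^\mu-1)\frac{4(1+t/2)^2}{N}\le\frac{4M}{Q^k}(1-t)(1+t/2)^2\le\frac{4M}{Q^k}.$$

*Second scheme.* Write $Q^n=p^v$ and $M=p^{v-a}$, so that $v/a\le n/\mu$. Let $d=\lceil v/a\rceil$. Let $1=e_1<\dots<e_d\le2d-1$ be the first $d$ positive integers prime to $p$.

For uniform $R\in\mathbb F_{p^a}$, take the first $v$ coordinates over $\mathbb F_p$ of $(R^{e_1},\dots,R^{e_d})$. Add $S\in\mathbb F_p^{v-a}$ to the last $v-a$ of them, and send the result. The receiver reads $R$ and subtracts.

For each fixed message, Weil's bound shows that every nontrivial character of $X$ has expectation of modulus at most $2(d-1)p^{-a/2}$. By (4), for every $s$,
$$D(P_{BX\mid S=s}\,\|\,\text{uniform})\le4(d-1)^2Q^\mu p^{-a}\le4(n/\mu)^2M/Q^k.$$
This bounds $I(S;BX)$ under every message distribution. ∎

### Part (b)

The lower bound follows from part (a) and Theorem 3. For the upper bound, consider a scheme with $M$ messages and leakage at most $\delta$.

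Let $Y$ be the first $\mu-r$ rows of $X$. Let $T$ be the first $r$ columns of the other $k+r$ rows. The rest of $X$ takes at most $N_r=q^{(k+r)(m-r)}$ values. So the set $\Gamma(y,t)$ of messages compatible with $(Y,T)=(y,t)$ has size at most $N_r$.

For each $A\in\mathbb F_q^{(k+r)\times r}$, the pair $(Y,\langle A,T\rangle)$ is a function of $\mu$ linear combinations of the rows of $X$. Hence
$$I(S;Y)\le\delta,\qquad I(S;\langle A,T\rangle\mid Y)\le\delta.$$
Put $\Delta_{s,y}(t)=P(t\mid s,y)-P(t\mid y)$. Pinsker's inequality gives
$$\mathbb E_{S,Y}\Big|\sum_t\Delta_{S,Y}(t)\,\psi(\langle A,t\rangle)\Big|^2\le2\delta.$$
Averaging over $A$ yields $\mathbb E\|\Delta_{S,Y}\|_2^2\le2\delta$.

Let $w(s,y)=\min\{P(s,y),P(y)/M\}$. By Pinsker's inequality again, $\sum_{s,y}w(s,y)\ge1-\sqrt{\delta/2}\ge\frac12$. Therefore
$$\frac12\le\sum_{y,t}\ \sum_{s\in\Gamma(y,t)}w(s,y)\big(P(t\mid y)+\Delta_{s,y}(t)\big)\le\frac{N_r}M+\sqrt{\frac{2\delta Q^{k+r}}M}.$$
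The last step uses Cauchy–Schwarz together with
$$\sum_{y,t}\sum_{s\in\Gamma(y,t)}w(s,y)\le \frac{q^{(k+r)r}N_r}{M}=\frac{Q^{k+r}}{M}.$$
Since $\sqrt z\le\frac14+z$, we conclude that $M\le4N_r+8\delta Q^{k+r}$.

If $r=\min(m,\mu)$, then $N_r=M_0$. Otherwise $q^{-r(k+r)}\le\delta$, so $N_r\le\delta Q^{k+r}$. The bound follows in both cases. ∎

### Part (c)

Put $h=2Q$ and $\Phi(z)=(z-1)(\min(z,h)-1)$ for $z\ge0$. We follow this truncated variance as observed rows are removed one at a time.

*Removing one row.* Let $f\ge0$ be a function on $\mathbb F_q^{(j+1)\times m}$, where $j\ge m$. Let $C$ be a uniform $j\times(j+1)$ matrix of rank $j$. Write $f_C(y)$ for the average of $f$ over the $Q$ solutions of $Cx=y$. With all arguments uniform, we claim that
$$\mathbb E\,\Phi(f_C)\ge\gamma_j\,\mathbb E\,\Phi(f),\qquad\gamma_j=(1-q^{m-j-1})/Q.\tag{5}$$

Let $\bar f=\min(f,h)$. The Fourier coefficient at $A$ survives the averaging exactly when the column space of $A$ lies in the row space of $C$. Since $\operatorname{rank}A\le m$, this has probability at least $\gamma_j$. By Parseval's identity,
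$$\mathbb E(\bar f_C-1)^2\ge\gamma_j\,\mathbb E(\bar f-1)^2.$$
We also have, pointwise,
$$\Phi(f_C)\ge(\bar f_C-1)^2+2(f_C-\bar f_C).$$
If $f_C=\bar f_C$, this is an equality. Otherwise some value in the fibre exceeds $h$, so $2\le\bar f_C\le h$, and $\Phi$ has slope at least $2$ on $[2,\infty)$.

Now (5) follows from $\Phi(f)=(\bar f-1)^2+(h-1)(f-\bar f)$ and $\gamma_j(h-1)\le2$.

*The starting level.* Let $j_0$ be least with $\kappa:=M/Q^{n-j_0}\ge4$. Then $\mu<j_0\le n$ and $\kappa<2h$. Let $f_s$ be the density of the first $j_0$ rows given $S=s$, relative to the uniform distribution.

For each fixed $y$, the variable $z=f_S(y)$ has mean $1$, because $X$ is uniform. It is nonzero with probability at most $1/\kappa$, because at most $Q^{n-j_0}$ messages are compatible with $y$. Cauchy–Schwarz gives
$$1\le\mathbb E[z\min(z,h)]\cdot\mathbb E\Big[\frac{z}{\min(z,h)};\,z>0\Big]\le\mathbb E[z\min(z,h)]\Big(\frac1\kappa+\frac1h\Big).$$
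Hence $\mathbb E\,\Phi(z)\ge\mathbb E[z\min(z,h)]-1\ge\kappa/3-1\ge\kappa/12$.

*Conclusion.* Apply (5) for $j=j_0-1,\dots,\mu$, and use $\prod_{i\ge1}(1-2^{-i})>\frac14$. For some $B$ of rank $\mu$, the conditional densities $z$ of $BX$ given $S$ satisfy
$$\mathbb E\,\Phi(z)\ge \frac{M}{48\,Q^k}.$$
Since $BX$ is uniform, $I(S;BX)=\mathbb E\,\varphi(z)$, where $\varphi(z)=z\ln z-z+1$.

The ratio $\varphi(z)/(z-1)^2=\int_0^1\frac{1-t}{1+t(z-1)}\,dt$ is decreasing. By convexity, $\varphi(z)/(z-1)$ is increasing for $z>1$. So $\varphi/\Phi$ is least at $z=h$, where it is at least $(\ln h-1)/h\ge\ln Q/(4Q)$. This proves (c). ∎

## 7. Limitations

The full-rate guarantees in Theorems 1 and 2 are for uniform messages. For arbitrary message distributions, Theorem 4(a) gives leakage $\delta$ but shortens the message by $O(\log(pn/\delta))$ bits. I do not know whether the term $\sqrt{n\ell/k}$ in the Corollary is necessary when $k$ is much smaller than $n$. The exact order of the full-rate leakage for $k<m<n$ also remains open.
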